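\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathscr{C}}
\def\D{\mathscr{D}}
\def\X{\mathscr{X}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\HH{\mathbb{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gh}{Gh}
\newcommand{\Mod}{\mathsf{Mod}\,}
\renewcommand{\mod}{\mathsf{mod}\,}

\begin{document}

\title[Ghost cluster tilting and support $\tau$-tilting]
{A short proof of the bijection between weak ghost cluster tilting and support $\tau$-tilting subcategories}
\author{Claude}
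\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\T$ is a cluster tilting subcategory of a Krull--Schmidt triangulated category $\C$. By a theorem of Yang, Zhou and Zhu, the $\T[1]$-rigid subcategories of $\C$ correspond to the $\tau$-rigid pairs of $\mod\T$, and the weak $\T[1]$-cluster tilting subcategories correspond to the support $\tau$-tilting pairs. We give a short, self-contained proof. The main step is reduced to a Schanuel-type computation with one cokernel. No completion of a rigid subcategory is constructed, and the octahedral axiom is not used.
\end{abstract}

\subjclass[2020]{18G80; 16G20}
\keywords{Ghost cluster tilting subcategories; Support $\tau$-tilting subcategories; Cluster tilting subcategories.}

\maketitle
\tableofcontents

\section{Introduction}

Support $\tau$-tilting modules were defined by Adachi-Iyama-Reiten \cite{AIR}, who matched them with two-term silting complexes, and with cluster tilting objects in $2$-Calabi-Yau categories. Iyama-J{\o}rgensen-Yang \cite{IJY} carried the first correspondence over to modules over an additive category. Yang-Zhu \cite{YZ} removed the Calabi-Yau hypothesis from the second by passing to relative cluster tilting objects. The version for subcategories is the following theorem of Yang-Zhou-Zhu. Here $\HH$ is the restricted Yoneda functor, and the terminology is recalled in Section 2.

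\begin{thm}[{\cite[Theorem 1.1]{YZZ}}]\label{main}
Suppose that $\T$ is a cluster tilting subcategory of a Krull--Schmidt triangulated category $\C$. Then
$$\Phi\colon \X\longmapsto \big(\HH(\X),\ \T\cap\X[-1]\big)$$
is a one-to-one correspondence between
\begin{itemize}
\item[\rm (I)] the $\T[1]$-rigid subcategories of $\C$, and
\item[\rm (II)] the $\tau$-rigid pairs of $\mod\T$.
\end{itemize}
By restriction it gives a one-to-one correspondence between
\begin{itemize}
\item[\rm (I$'$)] the weak $\T[1]$-cluster tilting subcategories of $\C$, and
\item[\rm (II$'$)] the support $\tau$-tilting pairs (equivalently, subcategories) of $\mod\T$.
\end{itemize}
\end{thm}

Zhou-Zhu \cite{ZZ} extended the theorem to rigid subcategories $\T$, following work of Fu-Geng-Liu \cite{FGL} on objects. For related results in extriangulated categories, see Liu-Zhou \cite{LZ}, Gorsky-Nakaoka-Palu \cite{GNP} and Pan-Zhu \cite{PZ}.
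\medskip

The substantial part of Theorem \ref{main} is that every member of (II$'$) comes from (I$'$). The proof in \cite{YZZ} begins like that of \cite[Theorem 3.3]{IJY}: a lift $\X$ is enlarged by the cones of left approximations, and three vanishing arguments show that the enlargement is $\T[1]$-rigid. Its maximality is then obtained from an octahedron and a homotopy cartesian square. The shortest treatment of maximality that we know is due to Liu-Pan-Zhou \cite[Lemma 2.15]{LPZ}. It uses an octahedron to split the given object off an auxiliary cone, identifies this as the cone of an approximation, and compares two approximation triangles to obtain a second splitting.
\medskip

The purpose of this paper is to give a simpler proof. We note first that $\Phi$ is a bijection from \emph{all} subcategories of $\C$ to \emph{all} pairs of subcategories, so that one only has to compare the properties of a fixed $\X$ with those of $\Phi(\X)$. Nothing is enlarged. We then test maximality in $\mod\T$ instead of $\C$. Cokernels, unlike cones, have a universal property, and a single explicit retraction (Lemma \ref{retract}) replaces the octahedron and the comparison of triangles. In $\C$ we use only the existence of cones, the long exact Hom sequences and the Krull--Schmidt property. No result from $\tau$-tilting, silting or extriangulated theory is needed, and neither is Hom-finiteness.
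\medskip

Several ingredients have close predecessors. Lemma \ref{dictionary} develops the Krull--Schmidt argument used for injectivity in \cite[Theorem 3.4]{IJY} and \cite{YZZ}. Lemma \ref{formula} gathers in one formula computations from \cite[Lemma 3.2 and Theorem 3.3]{IJY} and \cite[Section 4.1]{YZZ}. The passage to a summand of a cone in Theorem \ref{rigid}, and the lifting of approximation sequences in Theorem \ref{tilting}, have counterparts in \cite[Sections 3 and 4]{LZ}. The conclusion of Lemma \ref{retract} is close to \cite[Theorem 2.12]{AIR} and \cite[Proposition 5.3]{IJY}, which are proved through Ext-projectives of torsion classes; our proof uses instead the row operation familiar from Schanuel's lemma. Our contribution is this direct argument and the reduction of Theorem \ref{main} to it.
\medskip

Section 2 contains the definitions and the standard properties of $\HH$. Section 3 contains the three lemmas just mentioned, and Theorem \ref{main} is deduced from them in Section 4.
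\medskip

Our conventions are as follows. The triangulated category $\C$ has shift functor $[1]$ and is Krull--Schmidt: each object is a finite direct sum of objects with local endomorphism rings. In particular, idempotents split in $\C$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. For a subcategory $\D$, the morphisms $X\to Y$ that factor through an object of $\D$ form the group $[\D](X,Y)$. A \emph{left $\D$-approximation} of $X$ is a morphism $X\to D$, with $D\in\D$, through which all morphisms from $X$ to objects of $\D$ factor. Right approximations are dual.

\section{Background and preliminaries}

\subsection{Cluster tilting and ghost cluster tilting subcategories}
A subcategory $\T$ of $\C$ is \emph{cluster tilting} if every object has a left and a right $\T$-approximation and
$$\T=\{Y\in\C\mid \Hom_\C(\T,Y[1])=0\}=\{Y\in\C\mid \Hom_\C(Y,\T[1])=0\}.$$
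We fix such a subcategory, and we abbreviate
$$\Gh(Y,W):=[\T[1]](Y,W[1]).$$
This group is additive in each of $Y$ and $W$.

\begin{defn}[{\cite[Definition 3.1]{YZZ}}]\label{defghost}
Let $\X$ be a subcategory of $\C$.
\begin{itemize}
\item[(i)] $\X$ is \emph{$\T[1]$-rigid} if $\Gh(\X,\X)=0$.
\item[(ii)] $\X$ is \emph{weak $\T[1]$-cluster tilting} if $\T\subseteq\X[-1]\ast\X$ and
$$\X=\{Y\in\C\mid \Gh(Y,\X)=0=\Gh(\X,Y)\}.$$
\end{itemize}
\end{defn}

Clearly (ii) implies (i). The inclusion $\T\subseteq\X[-1]\ast\X$ means that each $T\in\T$ lies in a triangle
\begin{equation}\label{cores}
T\xrightarrow{\ u\ }X^0\longrightarrow X^1\xrightarrow{\ w\ }T[1]\qquad\text{with } X^0,X^1\in\X.
\end{equation}

\subsection{Support $\tau$-tilting subcategories}
Let $\Mod\T$ be the category of contravariant additive functors from $\T$ to abelian groups. The finitely presented functors, that is, the cokernels of morphisms between representable functors, form the subcategory $\mod\T$. Exactness is always meant in $\Mod\T$. For $\M\subseteq\mod\T$, put
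$$\Ker\M=\{T\in\T\mid M(T)=0\text{ for all }M\in\M\}.$$

\begin{defn}[{\cite[Definition 1.3]{IJY}}]\label{deftau}
Let $\M\subseteq\mod\T$ and $\E\subseteq\T$ be subcategories.
\begin{itemize}
\item[(i)] $(\M,\E)$ is a \emph{$\tau$-rigid pair} if $\E\subseteq\Ker\M$ and each $M\in\M$ has a projective presentation $P_1\xrightarrow{\pi}P_0\to M\to0$ in $\mod\T$ such that
\begin{equation}\tag{S}
\Hom(\pi,M')\ \text{ is surjective for all } M'\in\M.
\end{equation}
\item[(ii)] A $\tau$-rigid pair $(\M,\E)$ is \emph{support $\tau$-tilting} if $\E=\Ker\M$ and each representable functor $\T(-,T)$ has a left $\M$-approximation whose cokernel lies in $\M$. Then $\M$ is called a \emph{support $\tau$-tilting subcategory}.
\end{itemize}
\end{defn}

In (ii), $\M$ determines $\E$, so support $\tau$-tilting pairs and subcategories are the same data.

\subsection{The restricted Yoneda functor}
This is the homological functor
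$$\HH\colon\C\longrightarrow\Mod\T,\qquad Y\longmapsto\Hom_\C(-,Y)|_\T.$$
We write $\HH(\X)$ for the class of functors isomorphic to $\HH(X)$ for some $X\in\X$. By Yoneda's lemma, $\HH$ gives a bijection $\Hom_\C(T,Y)\to\Hom(\HH(T),\HH(Y))$ whenever $T\in\T$. As $\T$ is cluster tilting, $\HH(Y)=0$ if and only if $Y\in\T[1]$. Hence every triangle $T\xrightarrow{f}Z\xrightarrow{g}Y\to T[1]$ with $T\in\T$ yields an exact sequence
\begin{equation}\label{exact}
\HH(T)\xrightarrow{\HH(f)}\HH(Z)\xrightarrow{\HH(g)}\HH(Y)\longrightarrow0.
\end{equation}
For $T\in\T$ and $W\in\C$, the definitions also give
\begin{equation}\label{ends}
\Gh(T,W)=0,\qquad \Gh(T[1],W)=\Hom_\C(T[1],W[1])\simeq\HH(W)(T).
\end{equation}

The next facts are well known \cite{KR,KZ,IY}. We include the proof for completeness.

\begin{lem}\label{standard}
\begin{itemize}
\item[\rm (a)] Each $Y\in\C$ lies in a triangle
\begin{equation}\label{res}
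T_1\xrightarrow{\ f\ }T_0\xrightarrow{\ g\ }Y\longrightarrow T_1[1]\qquad\text{with } T_0,T_1\in\T.
\end{equation}
\item[\rm (b)] $\HH$ is a full and dense functor $\C\to\mod\T$.
\item[\rm (c)] The projective objects of $\mod\T$ are those in $\HH(\T)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $g\colon T_0\to Y$ be a right $\T$-approximation, and define $T_1$ by completing $g$ to a triangle. Since $\HH(g)$ is epic and $\HH(T_0[1])=0$, we get $\HH(T_1[1])=0$, that is, $T_1\in\T$.

(b) By (a) and \eqref{exact}, $\HH(Y)\in\mod\T$. Each object of $\mod\T$ is the cokernel of $\HH(f)$ for a morphism $f$ in $\T$, so by \eqref{exact} it is the image under $\HH$ of a cone of $f$. Given $\varphi\colon\HH(Y)\to\HH(W)$, take \eqref{res} and write $\varphi\,\HH(g)=\HH(b)$ by Yoneda's lemma. The same lemma gives $bf=0$, so $b=ag$ for some $a\colon Y\to W$. As $\HH(g)$ is epic, $\varphi=\HH(a)$.

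(c) Representable functors are projective. A projective object of $\mod\T$ is a summand of a representable functor, and is itself representable because idempotents split in $\T$.
\end{proof}

\section{Subcategories, ghost morphisms and cokernels}

This section provides the three lemmas on which the proof rests. The first shows that the bijectivity of $\Phi$ has nothing to do with rigidity.

\begin{lem}\label{dictionary}
\begin{itemize}
\item[\rm (a)] Let $X\notin\T[1]$ be indecomposable. If $\HH(X)$ is a direct summand of $\HH(Y)$, then $X$ is a direct summand of $Y$.
\item[\rm (b)] $\Phi$ is a bijection from the subcategories of $\C$ to the pairs $(\M,\E)$ of subcategories $\M\subseteq\mod\T$ and $\E\subseteq\T$.
\end{itemize}
\end{lem}

\begin{proof}
(a) As $\HH$ is full, $\End\HH(X)$ is a nonzero quotient of the local ring $\End X$. So it is local, and an endomorphism of $X$ is invertible as soon as its image under $\HH$ is. Lift the inclusion and the projection of the summand to $a\colon X\to Y$ and $b\colon Y\to X$. Then $\HH(ba)=1$, so $ba$ is invertible.

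(b) Since $\HH$ is dense and vanishes on $\T[1]$, each object of $\mod\T$ is a finite direct sum of objects $\HH(X)$ with $X$ as in (a). These have local endomorphism rings, so $\mod\T$ is Krull--Schmidt. By (a), $\HH$ matches the isomorphism classes of indecomposables of $\C$ outside $\T[1]$ bijectively with those of $\mod\T$. The functor $[-1]$ matches the remaining ones with those of $\T$. A subcategory of a Krull--Schmidt category amounts to an arbitrary collection of isomorphism classes of indecomposables, so (b) follows.
\end{proof}

The second lemma computes $\Gh$ in $\mod\T$. It will be applied to both \eqref{cores} and \eqref{res}. For \eqref{res} its hypothesis is automatic, by \eqref{ends}.

\begin{lem}\label{formula}
Let $T\xrightarrow{f}Z\xrightarrow{g}Y\xrightarrow{h}T[1]$ be a triangle with $T\in\T$, and let $W$ be an object with $\Gh(Z,W)=0$. Then
$$\Gh(Y,W)\simeq\Coker\Hom\big(\HH(f),\HH(W)\big).$$
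\end{lem}

\begin{proof}
If $a\in\Gh(Y,W)$, then $ag\in\Gh(Z,W)=0$, so $a$ factors through $h$. Thus $\Gh(Y,W)$ is exactly the image of $\Hom_\C(h,W[1])$. By the long exact sequence, this image is isomorphic to $\Coker\Hom_\C(f,W)$. Applying $\HH$ does not change this cokernel, since $\HH$ is bijective on $\Hom_\C(T,W)$ and is full.
\end{proof}

The third lemma is the key step. It makes no reference to $\C$, and $\M$ need not be $\tau$-rigid.

\begin{lem}\label{retract}
Let $\M$ be a subcategory of $\mod\T$, and let $P_1\xrightarrow{f}P_0\xrightarrow{g}N\to0$ be an exact sequence in $\mod\T$. Assume that
\begin{itemize}
\item[\rm (i)] $g$ factors through an object $M\in\M$;
\item[\rm (ii)] every morphism from $P_1$ to an object of $\M$ factors through $f$;
\item[\rm (iii)] $P_1$ has a left $\M$-approximation $\alpha\colon P_1\to M^0$ whose cokernel $M^1$ lies in $\M$.
\end{itemize}
Then $N$ is a direct summand of $M^1\oplus M$. In particular, $N\in\M$.
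\end{lem}

\begin{proof}
The three assumptions give, in turn, factorizations
$$g=pq,\qquad \alpha=\beta f,\qquad qf=s\alpha,$$
where $P_0\xrightarrow{q}M\xrightarrow{p}N$ and $P_0\xrightarrow{\beta}M^0\xrightarrow{s}M$. Consider
$$P_0\xrightarrow{\ v=\binom{\beta}{q-s\beta}\ }M^0\oplus M\xrightarrow{\ r=(ps,\ p)\ }N.$$
Then $rv=g$ and $vf=\binom{\alpha}{0}$, so $vf$ has a cokernel $c\colon M^0\oplus M\to M^1\oplus M$. Since $cvf=0$ and $rvf=gf=0$, we can write $cv=ig$ and $r=jc$ with $N\xrightarrow{i}M^1\oplus M\xrightarrow{j}N$. Now $jig=jcv=rv=g$ and $g$ is epic, so $ji=1_N$.
\end{proof}

\section{The correspondence with $\tau$-tilting theory}

In this section $\X$ is a subcategory of $\C$ and $(\M,\E)=\Phi(\X)$. By Lemma \ref{dictionary}(b), Theorem \ref{main} follows from the two theorems below.

\subsection{Ghost rigid subcategories and $\tau$-rigid pairs}

\begin{thm}\label{rigid}
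$\X$ is $\T[1]$-rigid if and only if $(\M,\E)$ is a $\tau$-rigid pair.
\end{thm}

\begin{proof}
Suppose that $\Gh(\X,\X)=0$. For each $Y\in\X$, the triangle \eqref{res} gives a projective presentation of $\HH(Y)$, which satisfies (S) by Lemma \ref{formula}. Since $\E[1]\subseteq\X$, we have $\E\subseteq\Ker\M$ by \eqref{ends}.

Conversely, suppose that $(\M,\E)$ is a $\tau$-rigid pair. It suffices to show that $\Gh(X,\X)=0$ for each indecomposable $X\in\X$. If $X=T[1]$ with $T\in\T$, then $T\in\E\subseteq\Ker\M$ and \eqref{ends} applies. Otherwise, take a projective presentation of $\HH(X)$ satisfying (S). By Lemma \ref{standard}(c) it is given by $\HH(f)$ for a morphism $f$ in $\T$. A cone $Y$ of $f$ has $\HH(Y)\simeq\HH(X)$ by \eqref{exact}, and $\Gh(Y,\X)=0$ by Lemma \ref{formula}. By Lemma \ref{dictionary}(a), $X$ is a direct summand of $Y$, so $\Gh(X,\X)=0$.
\end{proof}

\subsection{Weak ghost cluster tilting subcategories and support $\tau$-tilting pairs}
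Along the way we recover the equivalence of (a) and (b) below, which is part of \cite[Lemma 2.15]{LPZ}.

\begin{thm}\label{tilting}
If $\X$ is $\T[1]$-rigid, then the following are equivalent.
\begin{itemize}
\item[\rm (a)] $\X$ is weak $\T[1]$-cluster tilting.
\item[\rm (b)] $\T\subseteq\X[-1]\ast\X$.
\item[\rm (c)] $(\M,\E)$ is a support $\tau$-tilting pair.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{rigid}, $(\M,\E)$ is a $\tau$-rigid pair. By definition, (a) implies (b).
\medskip

\textbf{Step 1:} (b) implies (c).
\smallskip

For $T\in\T$, take a triangle \eqref{cores}. By Lemma \ref{formula}, $\HH(u)$ is a left $\M$-approximation, and by \eqref{exact} its cokernel is $\HH(X^1)\in\M$. If $T\in\Ker\M$, then $u=0$, so $T[1]$ is a direct summand of $X^1$ and $T\in\E$. Hence $\E=\Ker\M$.
\medskip

\textbf{Step 2:} (c) implies (b).
\smallskip

We first note that, for every $Y\in\C$,
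\begin{equation}\label{test}
\HH(Y)\in\M\ \text{ and }\ \Gh(Y,\X)=0\quad\Longrightarrow\quad Y\in\X.
\end{equation}
Indeed, an indecomposable summand of $Y$ outside $\T[1]$ lies in $\X$ by Lemma \ref{dictionary}(a). For a summand $T[1]$ with $T\in\T$, \eqref{ends} gives $T\in\Ker\M=\E$, so $T[1]\in\X$ as well.

Now let $T\in\T$. By (c) and Yoneda's lemma, there is a morphism $u\colon T\to X^0$ with $X^0\in\X$ such that $\HH(u)$ is a left $\M$-approximation with cokernel in $\M$. A cone $X^1$ of $u$ has $\HH(X^1)\in\M$ by \eqref{exact}, and $\Gh(X^1,\X)=0$ by Lemma \ref{formula}. So $X^1\in\X$ by \eqref{test}.
\medskip

\textbf{Step 3:} (c) implies (a).
\smallskip

By Step 2 and the $\T[1]$-rigidity of $\X$, it remains to show that an object $Y$ with $\Gh(Y,\X)=0=\Gh(\X,Y)$ lies in $\X$. Take a triangle \eqref{res}. We check the assumptions of Lemma \ref{retract} for
$$\HH(T_1)\xrightarrow{\HH(f)}\HH(T_0)\xrightarrow{\HH(g)}\HH(Y)\longrightarrow0.$$
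Step 2 provides a triangle \eqref{cores} with $T=T_0$. As $g[1]\,w\in\Gh(X^1,Y)=0$, the morphism $g$ factors through $u\colon T_0\to X^0$, which gives (i). Assumption (ii) follows from $\Gh(Y,\X)=0$ by Lemma \ref{formula}, and (iii) is part of (c). Therefore $\HH(Y)\in\M$, and $Y\in\X$ by \eqref{test}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The same proof gives the extension by Zhou-Zhu \cite[Theorem 1.1]{ZZ}. There one assumes only $\Hom_\C(\T,\T[1])=0$, and one replaces $\C$, in Definition \ref{defghost} and Theorem \ref{main}, by the class $\D=\T\ast\T[1]$ of objects $Y$ admitting a triangle \eqref{res}. If such a $Y$ has $\HH(Y)=0$, then $g=0$, so $Y$ is a summand of $T_1[1]$ and lies in $\T[1]$.

It remains to see that the argument stays inside $\D$. In a Krull--Schmidt triangulated category, $\mathcal A\ast\mathcal B$ is closed under summands for any subcategories with $\Hom(\mathcal A,\mathcal B)=0$ \cite[Proposition 2.1]{IY}, so $\D$ is a subcategory. The cone of a morphism from an object of $\T$ to an object of $\D$ lies in $(\T\ast\T[1])\ast\T[1]=\T\ast(\T[1]\ast\T[1])=\D$. The associativity of $\ast$ used here does rely on the octahedral axiom.
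\end{rem}

\begin{thebibliography}{YZZ}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten. $\tau$-tilting theory. Compos. Math. \textbf{150}(3), 415--452, 2014.

\bibitem[FGL]{FGL} C. Fu, S. Geng, P. Liu. Relative rigid objects in triangulated categories. arXiv:1808.04297.

\bibitem[GNP]{GNP} M. Gorsky, H. Nakaoka, Y. Palu. Hereditary extriangulated categories: Silting objects, mutation, negative extensions. arXiv:2303.07134.

\bibitem[IJY]{IJY} O. Iyama, P. J{\o}rgensen, D. Yang. Intermediate co-$t$-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes. Algebra Number Theory \textbf{8}(10), 2413--2431, 2014. Numbering as in arXiv:1311.4891.

\bibitem[IY]{IY} O. Iyama, Y. Yoshino. Mutation in triangulated categories and rigid Cohen-Macaulay modules. Invent. Math. \textbf{172}(1), 117--168, 2008.

\bibitem[KR]{KR} B. Keller, I. Reiten. Cluster-tilted algebras are Gorenstein and stably Calabi-Yau. Adv. Math. \textbf{211}, 123--151, 2007.

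\bibitem[KZ]{KZ} S. Koenig, B. Zhu. From triangulated categories to abelian categories: cluster tilting in a general framework. Math. Z. \textbf{258}, 143--160, 2008.

\bibitem[LPZ]{LPZ} Y. Liu, J. Pan, P. Zhou. Relative cluster tilting theory and $\tau$-tilting theory. arXiv:2405.01152.

\bibitem[LZ]{LZ} Y. Liu, P. Zhou. Relative rigid subcategories and $\tau$-tilting theory. arXiv:2007.06450.

\bibitem[PZ]{PZ} J. Pan, B. Zhu. Silting interval reduction and 0-Auslander extriangulated categories. arXiv:2401.13513.

\bibitem[YZ]{YZ} W. Yang, B. Zhu. Relative cluster tilting objects in triangulated categories. Trans. Amer. Math. Soc. \textbf{371}, 387--412, 2019.

\bibitem[YZZ]{YZZ} W. Yang, P. Zhou, B. Zhu. Triangulated categories with cluster tilting subcategories. Pacific J. Math. \textbf{301}(2), 703--740, 2019. Numbering as in arXiv:1711.04290.

\bibitem[ZZ]{ZZ} P. Zhou, B. Zhu. Two-term relative cluster tilting subcategories, $\tau$-tilting modules and silting subcategories. arXiv:1811.12588.

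\end{thebibliography}
\end{document}
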